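\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The compressible Kolmogorov flow]{Linear stability of the compressible Kolmogorov flow and the critical Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

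\begin{abstract}
We consider the 2-D isentropic compressible Navier--Stokes equations linearized at the Kolmogorov flow $(\cos y,0)$, on a torus of aspect ratio at most one. We prove that the critical Mach number at high Reynolds number is $1/2$. Below this value the non-zero modes are bounded uniformly in time and in the viscosity $\nu$, and they decay at the rate $\nu$. Their vortical part decays at the enhanced rate $\nu^{1/2}$, up to a remainder that vanishes with $\nu$. Both rates are optimal. Above $1/2$ there is a growing mode whose growth rate stays positive as $\nu\to0$.
\end{abstract}

\maketitle

\section{Introduction}
We consider an isentropic compressible fluid on $\T^2_\delta=\T_{2\pi\delta}\times\T_{2\pi}$ with $0<\delta\le1$:
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho v)=0,\\
&\rho(\pa_tv+v\cdot\na v)+M^{-2}\na P(\rho)=\nu\Delta v+\nu\beta\na\dv v+(\nu\cos y,0).
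\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $v$ the velocity and $P$ the pressure law, with $P'(1)=1$. The number $M>0$ is the Mach number, $\nu\ge0$ is the inverse Reynolds number, and $\beta\ge0$ is fixed. We write $a=1/M$ for the sound speed.

The Kolmogorov flow
\[
\rho=1,\qquad v=(U(y),0),\qquad U(y)=\cos y,
\]
is a steady solution. Setting $\rho=1+Mp$ and $v=(U,0)+u$ and keeping the linear terms, we obtain for $W=(p,u_1,u_2)$
\begin{equation}\label{lin}
\left\{\begin{aligned}
&(\pa_t+U\pa_x)p+a\dv u=0,\\
&(\pa_t+U\pa_x)u+(U'u_2,0)+a\na p=\nu(\Delta u+\beta\na\dv u).
\end{aligned}\right.
\end{equation}
The $x$-average of $W$ solves a one-dimensional damped acoustic system and a heat equation forced by it, so it cannot grow exponentially. Stability is decided by the remainder $W_{\ne}$. By complex conjugation it suffices to treat the modes $e^{ikx}$ with $k\in\delta^{-1}\mathbb N$, so that $k\ge1$. With $\na=(ik,\pa_y)$, such a mode satisfies
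\begin{equation}\label{mode}
\pa_tW+\cL W=0,\qquad \cL=ikB-\nu D,
\end{equation}
where
\[
BW=UW+\frac a{ik}(\dv u,\na p)+\frac1{ik}(0,U'u_2,0),\qquad DW=(0,\Delta u+\beta\na\dv u).
\]
Our aim is to find the Mach numbers for which \eqref{lin} is stable when $\nu$ is small.

\subsection{Historical comments}
For incompressible fluids, Meshalkin--Sinai \cite{MS} proved that the Kolmogorov flow on a short torus is linearly stable at every Reynolds number. Beck--Wayne \cite{BW} predicted that the non-zero modes decay at the rate $\nu^{1/2}$. A qualitative version was proved by Lin--Xu \cite{LX}, and the rate was obtained by different methods in \cite{IMM,LWZ,WZ,WZZ}. These works use the fact that, for $\delta<1$, enstrophy minus energy is a positive definite invariant of the inviscid linearized equation. This is the situation of Arnold's second stability theorem.

For compressible fluids this invariant is indefinite, with infinitely many directions of each sign, however small $M$ is. The known energy--Casimir criteria \cite{HMRW,Ripa} extend Arnold's first theorem and do not apply to the Kolmogorov flow. Quantitative results at high Reynolds number concern monotone profiles. Antonelli--Dolce--Marcati \cite{ADM} treated the Couette flow on $\T\times\mathbb R$. They found inviscid growth like $t^{1/2}$ and enhanced dissipation at the rate $\nu^{1/3}$, and a nonlinear threshold was later obtained in \cite{HLX}. The inviscid estimates were extended to flows near Couette in \cite{ADM0}, and recently by Li--Zhang--Zhao \cite{LZZ} to monotone flows with slowly varying shear rate. Long-wave instability of monotone shear layers is proved in \cite{WWWZ}. The compressible Kolmogorov flow has been studied in the physics literature, by mode truncation and by numerical methods \cite{BBM,MZ}. We know of no proof of its stability at high Reynolds number for any $M>0$. Nor do we know of a semigroup bound, uniform in $\nu$, for another compressible shear flow with critical points.

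A wave can be amplified by resonance with a critical layer. This mechanism goes back to Miles \cite{Miles}. For shallow water, whose linearized equations are \eqref{lin} with $\nu=0$, it has been investigated asymptotically and numerically in \cite{Bal,RG}. For channel flows, Deka--Tomar--Kumaran \cite{DTK} computed critical Mach numbers from the condition that an acoustic phase speed reaches the range of the base flow. Our instability is of this type.

\subsection{Main results}
On functions with zero $x$-average we use the norm
\[
\|W\|_{\cX}^2=\|\na p\|_{L^2(\T^2_\delta)}^2+\|\dv u\|_{L^2(\T^2_\delta)}^2+\|\pa_x\curl u\|_{L^2(\T^2_\delta)}^2,
\]
which lies between the $H^1$ and $H^2$ norms. On a single mode we divide it by $k^2$, and equip $X=H^1(\T_{2\pi};\mathbb C^3)$ with
\[
\|W\|_X^2=k^{-2}\big(\|\na p\|_{L^2}^2+\|\dv u\|_{L^2}^2\big)+\|\curl u\|_{L^2}^2 .
\]
Put $\gamma_k=\min(\nu k^2,\nu^{-1})$.

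\begin{theorem}[Stability]\label{T1}
Let $0<M<\frac12$. There exist $\nu_0,\kappa,C>0$, depending only on $M,\beta,\delta$, such that for $0\le\nu\le\nu_0$ and $t\ge0$ every solution of \eqref{mode} satisfies
\begin{equation}\label{decay}
\|W(t)\|_X\le Ce^{-\kappa\gamma_kt}\|W(0)\|_X.
\end{equation}
In particular, solutions of \eqref{lin} satisfy $\|W_{\ne}(t)\|_{\cX}\le Ce^{-\kappa\nu t}\|W_{\ne}(0)\|_{\cX}$.
\end{theorem}

We will show that for $M<\frac12$ the spectrum of $B$ is real and avoids the set $1<|c|<a-1$. Let $\Pi$ be the spectral projection of $B$ on $[-1,1]$, applied mode by mode. It does not depend on $\nu$. We call $\Pi W$ the vortical part and $W-\Pi W$ the acoustic part of $W$.

\begin{theorem}[Enhanced dissipation]\label{T2}
Let $0<M<\frac12$. There exist $\nu_0,\kappa,C>0$, depending only on $M,\beta,\delta$, such that for $0<\nu\le\nu_0$ and $t\ge0$ every solution of \eqref{mode} satisfies
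\begin{equation}\label{enh}
\|\Pi W(t)\|_X\le C\big(e^{-\kappa(\nu k)^{1/2}t}+(\nu k^3)^{1/4}e^{-\kappa\gamma_kt}\big)\|W(0)\|_X.
\end{equation}
Solutions of \eqref{lin} satisfy
\[
\|\Pi W_{\ne}(t)\|_{\cX}\le C\big(e^{-\kappa\nu^{1/2}t}+\nu^{1/16}e^{-\kappa\nu t}\big)\|W_{\ne}(0)\|_{\cX}.
\]
\end{theorem}

The last theorem shows that the bound on $M$ cannot be improved.

\begin{theorem}[Instability]\label{T3}
Let $M>\frac12$. For every sufficiently large $k$ there exist $\sigma_k,\nu_k>0$ such that, for $0\le\nu\le\nu_k$, equation \eqref{mode} has a solution $e^{\lambda t}W$ with $0\ne W\in X$ and $\Re\lambda\ge\sigma_k$.
\end{theorem}

\subsection{Discussion}
The table compares these statements with earlier ones.

\begin{center}\small
\begin{tabular}{|l|c|c|c|c|}
\hline
Flow & Mach number & $\nu=0$ & Rate for small $\nu$ & Reference\\ \hline
Kolmogorov, $\delta<1$ & incompressible & bounded & $\nu^{1/2}$ & \cite{IMM,LWZ,WZ,WZZ}\\ \hline
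Couette & $M>0$ & growth $t^{1/2}$ & $\nu^{1/3}$ & \cite{ADM}\\ \hline
Slowly varying monotone & $M>0$ & $O(t^{1/2})$ & -- & \cite{LZZ}\\ \hline
Kolmogorov, $\delta\le1$ & $0<M<1/2$ & bounded & $\nu$; vortical $\nu^{1/2}$ & Thms \ref{T1}, \ref{T2}\\ \hline
Kolmogorov, $\delta\le1$ & $M>1/2$ & unstable & unstable & Thm \ref{T3}\\ \hline
\end{tabular}
\end{center}

\begin{itemize}
\item The critical value does not depend on $\delta$ or $\beta$. For $\frac12<M<1$ the flow is subsonic everywhere and still unstable, however short the torus is.
\item The square torus is included. There the incompressible problem has modes with $k=1$ that do not feel the shear. Compressibility removes this degeneracy (Lemma \ref{L-ell}).
\item The rates $\nu$ and $\nu^{1/2}$ are optimal, as we check at the end of Section 5. Unlike for the Couette flow, the full solution has no enhanced dissipation. We do not claim that the size of the remainder in \eqref{enh} is optimal.
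\item The results are linear, and the constants are not claimed to be uniform as $M\to0$ or $M\to\frac12$. The endpoint $M=\frac12$ is not treated.
\end{itemize}

Section 2 introduces the conserved quantities and explains the value $\frac12$. Section 3 constructs a positive energy. Sections 4, 5 and 6 prove Theorems \ref{T1}, \ref{T2} and \ref{T3}.

\medskip
\noindent{\bf Notations}: From now on functions depend on $y$ only. We write $\ip fg=\int f\bar g\,dy$, and $\|\cdot\|$ is the $L^2$ norm. For $W=(p,u)$ we set
\begin{gather*}
d=iku_1+u_2',\qquad \omega=iku_2-u_1',\qquad q=\omega+MU'p,\qquad \psi=iu_2/k,\\
N=k^{-2}(\|\na p\|^2+\|d\|^2),\qquad \cD=k^{-2}\|\na d\|^2+\|\na\omega\|^2.
\end{gather*}
The function $q$ is the linearized potential vorticity. A subscript, as in $q_V$, means that the quantity is computed from $V$. The constants $C$, $\kappa$ and those in $\lesssim$, $\approx$ are independent of $k,\nu,t$ unless we say otherwise. We often use
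\[
\|W\|\le k^{-1}\|\na W\|\le\|W\|_X,\qquad \|W\|_X^2\approx N+\|q\|^2,\qquad \|DW\|\lesssim k\cD^{1/2}.
\]
For a wave speed $c$ we always write $w=c-U$ and $g=1-M^2w^2$.

\section{Conserved quantities and the critical Mach number}
For fixed $k$, the operator $-\cL$ is a bounded perturbation of a dissipative operator with constant coefficients. It generates a semigroup on every $H^m$, a group if $\nu=0$, and smooth functions form a core. It is therefore enough to prove our estimates for smooth $W$.

Since $U''=-U$, a direct calculation gives
\begin{equation}\label{B}
BW=\Big(Up+a(u_1-\psi'),\ Uu_1+ap-U'\psi,\ Uu_2+\frac{ap'}{ik}\Big),\qquad q_{BW}=U(q-\psi).
\end{equation}
Solutions of \eqref{mode} satisfy
\begin{equation}\label{pdq}
\begin{aligned}
&(\pa_t+ikU)p+ad=0,\\
&(\pa_t+ikU)d+a\Delta p+2ikU'u_2=\nu(1+\beta)\Delta d,\\
&(\pa_t+ikU)q+Uu_2=\nu\Delta\omega .
\end{aligned}
\end{equation}
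The first two equations imply
\begin{align}
\frac{k^2}2\frac{d}{dt}N&=-\nu(1+\beta)\|\na d\|^2-\Re\ip{ikU'p}{p'}-2\Re\ip{ikU'u_2}{d},\label{dN}\\
\frac d{dt}\Re\ip dp&=a\|\na p\|^2-a\|d\|^2-\nu(1+\beta)\Re\ip{\na d}{\na p}-2\Re\ip{ikU'u_2}{p}.\label{dp}
\end{align}

\subsection{The pseudoenergy}
Define the Hermitian forms
\[
\cE(W,V)=\ip WV+M\ip{Up}{u_{1,V}}+M\ip{Uu_1}{p_V},\qquad H(W,V)=\cE(W,V)-\ip q{q_V}.
\]
The form $H$ is the classical pseudoenergy \cite{HMRW,Ripa}. We abbreviate $H(W)=H(W,W)$, and likewise for other forms. Integration by parts gives
\begin{equation}\label{J}
H(W,V)=\ip{p+MUu_1-MU'q}{p_V}+\ip{u_1+MUp-q'}{u_{1,V}}+\ip{u_2+ikq}{u_{2,V}}.
\end{equation}
From \eqref{B} and $q=k^2\psi-u_1'+MU'p$ we get
\[
\Im\cE(BW,W)=-\Im\big[\ip{(U\psi)'}{u_1}+\ip{U\psi}{MU'p}\big]=-\Im\ip{U\psi}q=\Im\ip{q_{BW}}q .
\]
Hence $H(BW,V)=H(W,BV)$, and $H$ is conserved when $\nu=0$. So is
\begin{equation}\label{Q}
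\begin{aligned}
Q(W)&=H(BW)-b^2H(W)\\
&=\cE(BW)-b^2\cE(W)+b^2\|q\|^2-\|U(q-\psi)\|^2,\qquad b=a/2.
\end{aligned}
\end{equation}
The second line defines a bounded form on $X$. For $M<\frac12$ we have $1<b<a-1$.

An invariant of this shape, with $b=1$, was introduced by Wei--Zhang \cite{WZ} for the incompressible Kolmogorov flow and used by Li--Zhao \cite{LZ} for the quasi-geostrophic equation. In those problems $H$ is already definite. Here the role of $Q$ is to repair the sign of $H$. In the language of Krein spaces \cite{Langer}, $c^2-b^2$ will be a definitizing polynomial for $B$.

The map $(p,u)(y)\mapsto(-p,u)(y+\pi)$ preserves $H$, commutes with $D$ and anticommutes with $B$. It lets us assume that a real wave speed is nonnegative.

\subsection{Formal deduction}
This subsection is heuristic and is not used in the proofs. At frequency $(k,n)$, with $\Lambda=(1+n^2/k^2)^{1/2}$, there is a vortical wave of speed $U$ and there are two sound waves of speeds $U\pm a\Lambda$. For $M<1$ the form $H$ is negative on the first and positive on the other two.

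The vortical speeds fill $[-1,1]$ and the acoustic speeds fill $\{|c|\ge a-1\}$. These sets are disjoint exactly when $M<\frac12$. In that case $c^2-b^2$ has the same sign as $H$ on each family, so $Q$ should be positive. When $M>\frac12$, a sound wave trapped near the minimum of $U$ resonates with vorticity at a distant critical layer. The two carry energies of opposite signs, so both can grow.

Viscosity needs a separate argument. A sound wave carries some potential vorticity, and diffusion of that component increases $H$. Lemma \ref{L-sound} shows that the net effect is still damping, for all $k\ge1$ and $M<\frac12$.

\section{Energy estimates}
The goal of this section is the following proposition. Up to the end of its proof, $k$ may be any real number in $[1,\infty)$.

\begin{proposition}\label{P-energy}
Let $0<M<\frac12$. Then $Q(W)\approx\|W\|_X^2$, and
\begin{equation}\label{visc}
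\Re Q(DW,W)\le-\kappa\cD+Ck^2\|W\|_X^2 .
\end{equation}
\end{proposition}

\subsection{Useful lemmas}
We reduce $(B-c)W=G$ to a scalar equation in two ways. Lemmas \ref{L-p} and \ref{L-uniq} hold for every $M>0$.

\begin{lemma}\label{L-p}
Let $c\in\mathbb C\setminus[-1,1]$. Then $BW=cW$ if and only if, for some function $\eta$,
\begin{equation}\label{ode}
p'=k^2w^2\eta,\qquad \eta'=(w^{-2}-M^2)p,
\end{equation}
and $u=(ap/w-aU'\eta,\,-iakw\eta)$. In that case $\psi=aw\eta$, $q=-aU\eta$ and $d=iMkwp$. If \eqref{ode} has no non-zero periodic solution, then $B-c$ has a bounded inverse on each $H^m$, $m\ge0$. This holds for real $c$ with $1<|c|<a-1$.
\end{lemma}
\begin{proof}
By \eqref{B}, the last two components of $(B-c)W=G$ express $u$ in terms of $p$, $p'$ and $G$. The first component then reads
\[
-(w^{-2}p')'+k^2(w^{-2}-M^2)p=\tilde G,
\]
where $\tilde G$ is a first order differential expression in $G$. For $G=0$ this gives the formulas. Invertibility follows from the Fredholm alternative. If $1<|c|<a-1$, then $w^{-2}>M^2$ and the operator on the left is positive.
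\end{proof}

The first two components of $BW=cW$ can also be written as
\begin{equation}\label{alg}
u_1-Mwp=\psi',\qquad p-Mwu_1=MU'\psi .
\end{equation}
Where $g\ne0$, they give $u_1=(\psi'+M^2wU'\psi)/g$ and $p=M(U'\psi+w\psi')/g$. Then $q=\cA_c\psi$, with
\[
\cA_c\psi=-(\psi'/g)'+(k^2+\mathcal V_c)\psi,\qquad \mathcal V_c=M^2U'^2/g-(M^2wU'/g)'.
\]
Since $q_{(B-c)W}=-(wq+U\psi)$, the third component is equivalent to the Rayleigh equation
\begin{equation}\label{ray}
w\cA_c\psi+U\psi=0 .
\end{equation}

\begin{lemma}\label{L-uniq}
Let $c\in(-1,1)$, and let $\psi\in H^2(I)$ solve \eqref{ray} on a compact interval $I$ on which $g>0$. Suppose that $w\ne0$ in the interior of $I$. If $\psi$ vanishes at both ends of $I$, or if $\psi=\psi'=0$ at one end, then $\psi=0$.
\end{lemma}
\begin{proof}
In the first case use Howard's substitution \cite{Howard} $\psi=w\zeta$. It turns \eqref{ray} into $(w^2\zeta'/g)'=k^2w^2\zeta$. The function $\zeta$ is continuous on $I$, and $w^2\zeta'\bar\zeta=(w\psi'+U'\psi)\bar\zeta$ vanishes at the ends. Hence $\int w^2(|\zeta'|^2/g+k^2|\zeta|^2)=0$.

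In the second case let $y_0$ be the end in question. The zeros of $w$ are simple, so near $y_0$ we have $|\psi''|\le C(|\psi'|+|\psi|/|y-y_0|)\le C\sup_{[y_0,y]}|\psi'|$. Gronwall's inequality concludes the proof.
\end{proof}

From here to the end of Section 5 we assume $0<M<\frac12$.

\begin{lemma}\label{L-ell}
For $c\in[-b,b]$ the operator $\cA_c$ is self-adjoint on $L^2(\T_{2\pi})$, and
\begin{equation}\label{Ac}
\ip{(\cA_c-1)\phi}\phi\gtrsim\|\na\phi\|^2,\qquad \|\phi''\|+k\|\na\phi\|\lesssim\|\cA_c\phi\|.
\end{equation}
If $G=(B-c)W$, then
\begin{equation}\label{ell}
\|\na(\psi-\cA_c^{-1}q)\|\lesssim\|G\|,\qquad \|W\|+N^{1/2}\lesssim k^{-1}\|q\|+\|G\|.
\end{equation}
\end{lemma}
\begin{proof}
We have $g\approx1$ because $b+1<a$. Integration by parts gives
\[
\ip{(\cA_c-1)\phi}{\phi}=(k^2-1)\|\phi\|^2+M^2\|U'\phi\|^2+\int g^{-1}|\phi'+M^2wU'\phi|^2 .
\]
The last two terms control $\|U'\phi\|^2+\|\phi'\|^2$, and hence $\|\phi\|^2$ by the Poincar\'e inequality. This proves the first bound in \eqref{Ac}. The second follows from it and the formula for $\cA_c$.

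If $G=(B-c)W$, then \eqref{alg} holds with errors $O(|G|)$. Thus $\cA_c\psi=q+r_1+r_2'$ with $\|r_j\|\lesssim\|G\|$, which gives the first bound in \eqref{ell}. It follows that $\|W\|\lesssim\|\na\psi\|+\|G\|\lesssim k^{-1}\|q\|+\|G\|$. Finally, $N^{1/2}\lesssim\|W\|+\|G\|$ by the definition of $B$.
\end{proof}

Write $B_0=U+a\mathcal S$, where $\mathcal SW=(d,\na p)/(ik)$. The operator $\mathcal S$ is self-adjoint on $L^2$, with spectrum in $\{0\}\cup\{|c|\ge1\}$. Moreover $\|B-B_0\|_{L^2\to L^2}\le1/k$.

\begin{lemma}\label{L-large}
For all sufficiently large $k$, $Q(W)\gtrsim\|W\|_X^2$.
\end{lemma}
\begin{proof}
By \eqref{Q},
\[
Q(W)\ge\cE(B_0W)-b^2\cE(W)+(b^2-1)\|q\|^2-Ck^{-1}\|W\|_X^2 .
\]
Choose a partition $\sum\chi_j^2=1$ with supports of length $O(k^{-1/2})$ and $\sum|\chi_j'|^2\lesssim k$. In $\cE(B_0W)-b^2\cE(W)$ we make three changes:
\begin{itemize}
\item we replace $W$ by $\chi_jW$ and sum over $j$;
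\item we freeze $U$ at a value $U_j$ that it takes on the support of $\chi_j$;
\item we discard the solenoidal part of $\chi_ju$, whose norm is at most $k^{-1}\|\omega_{\chi_jW}\|$.
\end{itemize}
Each change costs $O(k^{-1/2})\|W\|_X^2$.

At frequency $\xi=(k,n)$, write the remaining velocity as $m\xi/|\xi|$. Put $\Lambda=|\xi|/k$ and $z_\pm=(p\pm m)/\sqrt2$. The frozen form equals
\[
\sum_\pm\Big(1\pm\frac{MU_j}\Lambda\Big)\big((a\Lambda\pm U_j)^2-b^2\big)|z_\pm|^2\ge(1-M)\big((a-1)^2-b^2\big)\Lambda^2(|p|^2+|m|^2).
\]
Summing over $n$ and $j$ gives $\cE(B_0W)-b^2\cE(W)\ge\kappa N-Ck^{-1/2}\|W\|_X^2$, and the lemma follows.
\end{proof}

\subsection{Energy estimate}
\begin{proof}[Proof of Proposition \ref{P-energy}]
The upper bound for $Q$ is clear. As a form on $H^1$, $Q$ depends continuously on $k$. Since $\cE(V)\ge(1-M)\|V\|^2$, it satisfies $Q(W)\ge\kappa\|W\|_X^2-C\|W\|^2$.

Suppose that $Q$ fails to be coercive for some $k\ge1$. By Lemma \ref{L-large} there is a largest such $k$. For this $k$ we have $Q\ge0$. By the compactness of $H^1\subset L^2$, there is $W\ne0$ with $Q(W,\cdot)=0$. For smooth $V$,
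\[
0=Q(W,V)=H(W,(B^2-b^2)V).
\]
By Lemma \ref{L-p}, $B^2-b^2$ maps $C^\infty$ onto itself, so $H(W,\cdot)=0$. By \eqref{J}, this means that $\psi=q$ and that \eqref{alg} holds with $c=0$. Therefore $\cA_0\psi=\psi$. Now \eqref{Ac} gives $\psi=0$, and then $W=0$, a contradiction. So $Q$ is coercive for every $k\ge1$. The constant is uniform by continuity and Lemma \ref{L-large}.

To prove \eqref{visc}, we write $\equiv$ for equality up to $O(k\cD^{1/2}\|W\|_X)$. Clearly $\cE(DW,W)\equiv0$. The first component of $BDW$ is $a(1+\beta)\Delta d/(ik)$, and the other two are $O(|DW|)$. The function $Z=Up+MU(Uu_1+ap-U'\psi)$ satisfies $\|\na Z\|\lesssim k\|W\|_X$. Hence
\[
\cE(BDW,BW)\equiv\Big\langle\frac{a(1+\beta)}{ik}\Delta d,\frac a{ik}d+Z\Big\rangle\equiv-a^2(1+\beta)k^{-2}\|\na d\|^2 .
\]
Since $q_{DW}=\Delta\omega$, the last two terms of \eqref{Q} contribute
\[
\equiv\ip{\Delta\omega}{(b^2-U^2)(\omega+MU'p)+U^2\psi}\equiv-\int(b^2-U^2)|\na\omega|^2 .
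\]
Young's inequality gives \eqref{visc}.
\end{proof}

\subsection{The vortical part}
The inviscid group is unitary on $(X,Q)$, so $B$ is self-adjoint there. By Lemma \ref{L-p}, its spectrum avoids $1<|c|<a-1$. Thus
\[
\Pi=\frac1{2\pi i}\oint_{|z|=b}(z-B)^{-1}dz
\]
is a $Q$-orthogonal projection, and it preserves smoothness.

\begin{lemma}\label{L-Pi}
The projection $\Pi$ is symmetric with respect to $H$. For $V$ in its range,
\begin{equation}\label{HV}
-H(V)\approx\|V\|_X^2,\qquad |H(BV,V)|\le-H(V).
\end{equation}
For every $W\in X$,
\begin{equation}\label{Pi}
\|\Pi W\|\lesssim\|W\|,\qquad \|q_{W-\Pi W}\|\lesssim k^{-1}\|W\|,\qquad \|\na q_{W-\Pi W}\|\lesssim\|W\|_X .
\end{equation}
\end{lemma}
\begin{proof}
We have $H(W,V)=Q((B^2-b^2)^{-1}W,V)$, so the symmetry and \eqref{HV} follow from the spectral theorem.

Let $W_z=(z-B)^{-1}W$ for $|z|=b$. Self-adjointness gives $\|W_z\|_X\lesssim\|W\|_X$. We also have $\|W_z\|\lesssim\|W\|$. For each single $k$ this follows from Lemma \ref{L-p}. For large $k$ it follows from a Neumann series, because $B_0$ is self-adjoint on $L^2$ with spectrum in $[-1,1]\cup\{|c|\ge a-1\}$. This proves the first bound in \eqref{Pi}.

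By \eqref{B}, $(z-U)q_{W_z}+U\psi_{W_z}=q$. Integrating over the circle, we find
\[
q_{W-\Pi W}=\frac1{2\pi i}\oint_{|z|=b}\frac{U\psi_{W_z}}{z-U}\,dz .
\]
It remains to note that $\|\psi_{W_z}\|\le k^{-1}\|W_z\|$ and $\|\na\psi_{W_z}\|\le\|W_z\|_X$.
\end{proof}

\section{Linear stability}
Inequality \eqref{visc} still allows growth like $e^{C\nu k^2t}$. The next proposition rules this out.

\begin{proposition}\label{P-res}
For each $K>0$ there exist $\nu_0,C>0$ such that, whenever $0<\nu\le\nu_0$, $\nu k^2\le K$ and $\Re\lambda\ge0$,
\[
\nu k^2\|W\|_X\le C\|(\lambda+\cL)W\|_X .
\]
\end{proposition}

\subsection{Useful lemmas}
We need one lemma for sound waves and one for critical layers. For any vector field $J$,
\begin{equation}\label{DJ}
-\ip{\Delta u+\beta\na d}J=(1+\beta)\ip d{\dv J}+\ip\omega{\curl J}.
\end{equation}

\begin{lemma}\label{L-sound}
Let $BW=cW$ with $W\ne0$, $c$ real and $|c|>1$. Then $H(W)>0$ and $\Re H(DW,W)<0$.
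\end{lemma}
\begin{proof}
By Lemma \ref{L-p}, $|c|\ge a-1>b$. Hence $H(W)=Q(W)/(c^2-b^2)>0$. We may assume $c>1$. Put $s=c-1$ and $L=c+1$, so that $s\le w\le L$.

\emph{Step 1: a formula for the damping.} By \eqref{J} and Lemma \ref{L-p}, $H(DW,W)=\ip{\Delta u+\beta\na d}J$ with
\[
J=(u_1+MUp-q',\,u_2+ikq)=(acp/w^2,\,-iakc\eta).
\]
Using \eqref{ode}, we find $\dv J=ikcMp$ and $\curl J=-2acU'p/w^3$. Also $d=iMkwp$ and $\omega=-aU\eta-MU'p$. So \eqref{DJ} gives
\[
-\frac1c\Re H(DW,W)=\int\Big((1+\beta)k^2M^2w+\frac{2U'^2}{w^3}\Big)|p|^2+\int\frac{2a^2UU'}{w^3}\Re(\eta\bar p).
\]
The function $f=\frac{a^2}c(s^{-2}-U^2w^{-2})$ satisfies $0\le f\le a^2/(cs^2)$ and $f'=-2a^2UU'/w^3$. By \eqref{ode}, $(\eta\bar p)'=k^2w^2|\eta|^2+(w^{-2}-M^2)|p|^2$. Integrating by parts,
\[
-\frac1c\Re H(DW,W)\ge\int\big(k^2M^2w+f(w^{-2}-M^2)\big)|p|^2 .
\]
The weight is positive where $w\le a$. It therefore suffices to prove
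\begin{equation}\label{goal}
k^2cs^2>\frac{a^2(w^2-a^2)}{w^3}\qquad\text{for }a\le w\le L.
\end{equation}
The right side is at most $w/4\le L/4$. If $s\ge\frac23$, then $4(1+s)s^2>2+s$, and \eqref{goal} holds. Assume from now on that $s<\frac23$, and put $m=L^2/4-1=s(4+s)/4$.

\emph{Step 2: we claim that $4k^2m^2>L$.} Suppose not, and let $h=mU'/w^2$. From \eqref{ode} and $\int|p'/(kw)+kwhp|^2\ge0$ we get
\begin{equation}\label{gs}
M^2\|p\|^2=\int w^{-2}(k^{-2}|p'|^2+|p|^2)\ge\int(w^{-2}+h'-k^2w^2h^2)|p|^2 .
\end{equation}
With $z=-U\in[-1,1]$, so that $w=c+z$, one computes
\begin{gather*}
w^2\Big(w^{-2}+h'-k^2w^2h^2-\frac14\Big)=(1-z)Y(z),\\
Y(z)=\frac{L+w}4-m+(1+z)\Big(\frac{2m}w-k^2m^2\Big).
\end{gather*}
The function $Y$ is concave, since $(1+z)/w=1-s/w$. At the endpoints,
\[
Y(-1)=\frac{2-2s-s^2}4>0,\qquad Y(1)=\frac L2-2k^2m^2+m\Big(\frac4L-1\Big)>0 .
\]
So $Y>0$, and \eqref{gs} gives $M^2>\frac14$. This contradiction proves the claim.

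\emph{Step 3.} We have $2<a\le w\le L<\sqrt8$. In this range the right side of \eqref{goal} decreases in $a$ and increases in $w$. It is thus at most $4(L^2-4)/L^3=16m/L^3$. By Step 2, the left side exceeds $Lcs^2/(4m^2)$. It remains to check $L^4cs^2\ge64m^3$, that is, $(2+s)^4(1+s)\ge s(4+s)^3$. The difference of the two sides is
\[
16(1-s)+8s^2+20s^3+8s^4+s^5>0 .\qedhere
\]
\end{proof}

For the incompressible operator, estimates of the next kind were proved in \cite{IMM,LWZ}. As in those works, we first estimate the stream function at the critical points.

\begin{lemma}\label{L-layer}
There is $\ep_0>0$ with the following property. Let $0<\ep\le\ep_0$, $c\in[-b,b]$, $G=(B-c)W$ and $q_G=f+h'$. Then
\begin{equation}\label{layer}
\|W\|_X\lesssim\ep\|q'\|+\ep^{-2}(\|G\|+\|f\|)+\ep^{-3}\|h\| .
\end{equation}
If $W=\Pi W$, the same estimate holds for every $c\in\mathbb R$.
\end{lemma}
\begin{proof}
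If $W=\Pi W$ and $|c|\ge b$, then \eqref{HV} gives
\[
\|W\|_X^2\lesssim|H(G,W)|\lesssim(\|G\|+\|f\|)\|W\|_X+\|h\|\|q'\|,
\]
which implies \eqref{layer}. Now let $|c|\le b$. By \eqref{ell} it suffices to bound $\|q\|$.

If the bound fails, there is a sequence of $(\ep,k,c,W)$ with $\ep\to0$, $c\ge0$ and $\|q\|=1$, along which the right side of \eqref{layer} tends to $0$. We pass to subsequences freely. Put $\phi=\cA_c^{-1}q$ and $\theta=q-\phi$. By \eqref{Ac},
\[
\|\theta\|\approx1,\qquad \ip\phi\theta\gtrsim\|\na\phi\|^2,\qquad \|\theta'\|=o(\ep^{-1}),\qquad \|\theta\|_{L^\infty}=o(\ep^{-1/2}).
\]
Since $wq+U\psi=-f-h'$, estimate \eqref{ell} gives
\begin{equation}\label{r}
w\theta+c\phi=wq+U\phi=r,\qquad |\ip r\zeta|\le o(\ep^2)(\|\zeta\|+\ep\|\zeta'\|)\quad\text{for }\zeta\in H^1.
\end{equation}

\emph{Step 1: the extreme speeds.} Taking $\zeta=\theta$, we get
\begin{equation}\label{edge}
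\int(1-U)|\theta|^2+c\ip\phi\theta=(1-c)\|\theta\|^2+o(\ep^2).
\end{equation}
Also $\int U|\theta|^2\le2\|U'\theta\|\|\theta'\|$ and $U'^2\le2(1-U)$. If $1-c\le C\ep^2$, these facts give $\|\theta\|\to0$, which is false. Hence $c=\cos\ell$, with $0<\ell\le\pi/2$ and $\ep/\ell\to0$. On $[-\pi,\pi]$ put $\varrho=\big||y|-\ell\big|$. Then $|w|\approx\varrho(\varrho+\ell)$ and $|U'|\lesssim\varrho+\ell$.

\emph{Step 2: the critical layers.} Test \eqref{r} with an even bump of integral $1$ and width $\ep$, centered at $\pm\ell$. The term $r$ contributes $o(\ep^{3/2})$, and $w\theta$ contributes $o(\ell\ep^{1/2})$. The average of $\phi$ differs from $\phi(\pm\ell)$ by $O(\ep^{3/2}\|\phi''\|)$. Therefore
\begin{equation}\label{point}
c\,\phi(\pm\ell)=o(\ell\ep^{1/2}).
\end{equation}
Let $\chi$ vanish for $\varrho\le\ep$ and equal $1$ for $\varrho\ge2\ep$, with $0\le\chi\le1$ and $|\chi'|\lesssim\ep^{-1}$. Then $\int(1-\chi)|\theta|^2\to0$ and $\ip r{\chi\theta/w}=o(\ep/\ell)$. So \eqref{r} gives $c\|\chi\phi/w\|\gtrsim1$.

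Set $\phi_*=\phi(\pm\ell)$ for $\pm y>0$. Since $\|\chi/w\|\lesssim\ell^{-1}\ep^{-1/2}$, \eqref{point} gives $c\|\chi\phi_*/w\|\to0$. By Hardy's inequality and \eqref{Ac},
\begin{equation}\label{lower}
1\lesssim c\,\|(\phi-\phi_*)/w\|\lesssim c\,\ell^{-1}\|\phi'\|\lesssim\frac c{k\ell}.
\end{equation}
Thus $k\ell\lesssim1$ and $c\gtrsim1$. Then \eqref{edge} gives $\|\phi'\|\lesssim\ell$.

\emph{Step 3: the limit.} Suppose first that $\ell$ stays away from $0$. Then $k$ is bounded, and $\phi$ converges in $C^1$ and weakly in $H^2$. The limit solves \eqref{ray} with some $c\in(0,1)$, and it vanishes at both zeros of $w$. By Lemma \ref{L-uniq} it is zero, which contradicts \eqref{lower}.

Suppose next that $\ell\to0$ and $k\ell\to\mu$. The functions $\Phi(z)=\ell^{-3/2}\phi(\ell z)$ have $\Phi'$ bounded in $H^1$, and $\Phi(\pm1)\to0$ by \eqref{point}. They converge in $C^1_{\rm loc}$ to a function $\Phi_\infty$. Passing to the limit in \eqref{r}, we find
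\[
\tfrac12(z^2-1)(\Phi_\infty''-\mu^2\Phi_\infty)=\Phi_\infty,\qquad \Phi_\infty(\pm1)=0,\qquad \Phi_\infty'\in H^1(\mathbb R).
\]
Consider the real and imaginary parts separately. If one of them is not identically zero for $z>1$, then at some point it has the same strict sign as its derivative. By the equation, the modulus of the derivative increases from there on. This is impossible in $L^2$. Thus $\Phi_\infty=0$ for $z\ge1$, and likewise for $z\le-1$. The Gronwall argument of Lemma \ref{L-uniq} gives $\Phi_\infty=0$ on $[-1,1]$. Finally,
\[
\|(\phi-\phi_*)/w\|^2\approx\int_{|z|<\pi/\ell}\frac{|\Phi(z)-\Phi(\operatorname{sgn}z)|^2}{(z^2-1)^2}\,dz .
\]
The integrand is at most $C(1+|z|)^{-3}$ and tends to zero almost everywhere. This again contradicts \eqref{lower}.
\end{proof}

\subsection{Resolvent estimate}
\begin{proof}[Proof of Proposition \ref{P-res}]
Suppose that the estimate fails. Then there is a sequence with $\nu\to0$, $\nu k^2\le K$, $\lambda=\sigma-ikc$, $\sigma\ge0$, $c\in\mathbb R$, and
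\[
\|W\|_X=1,\qquad F=(\lambda+\cL)W,\qquad \|F\|_X=o(\nu k^2).
\]
We may assume that $k$ is fixed or tends to infinity. Pairing the equation with $W$ in the form $Q$ and using \eqref{visc}, we get
\begin{equation}\label{apriori}
\sigma\lesssim\nu k^2,\qquad \cD\lesssim k^2,\qquad\text{hence}\qquad\|\na q\|\lesssim k,\qquad \|DW\|\lesssim k^2 .
\end{equation}
Pairing in the form $H$ gives
\begin{equation}\label{Hid}
\frac\sigma\nu H(W)-\Re H(DW,W)=o(k^2),\qquad H(DW,W)=\cE(DW,W)+\ip{\na\omega}{\na q}.
\end{equation}
Equations \eqref{pdq} hold with $\pa_t$ replaced by $\lambda$, and with $p_F,d_F,q_F$ added on the right.

\emph{Case 1: $|c|\le b$.} Here $G=(B-c)W=(F-\sigma W+\nu DW)/(ik)$. By \eqref{apriori}, $q_G=f+h'$ with $h=\nu\omega'/(ik)$, and
\[
\|G\|+\|f\|\lesssim\nu k,\qquad \|h\|\lesssim\nu .
\]
If $k$ is fixed, Lemma \ref{L-layer} with $\ep=\nu^{1/4}$ gives $1\lesssim\nu^{1/4}$, which is false.

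If $k\to\infty$, then \eqref{ell} gives $\|W\|\to0$ and $N\to0$. So $\|\omega\|\to1$ and $H(W)\to-1$. Moreover $\cE(DW,W)=o(k^2)$ and
\[
\Re\ip{\na\omega}{\na q}=\|\na\omega\|^2+o(k^2)\ge k^2-o(k^2).
\]
This contradicts \eqref{Hid}.

\emph{Case 2: $|c|>b$.} The computation behind \eqref{dp}, together with \eqref{apriori}, gives
\begin{equation}\label{equi}
\big|\|\na p\|^2-\|d\|^2\big|\lesssim k\|u_2\|+\nu k^3 .
\end{equation}
Let $q_1=-Uu_2/(\lambda+ikU)$. Since $|\lambda+ikU|\ge k(b-1)$, we have $\|\na q_1\|\lesssim1$. The equation for $q$ reads
\[
(\lambda+ikU)(q-q_1)=\nu\Delta\omega+q_F .
\]
Pair it with $q-q_1$. The imaginary and real parts give, respectively,
\begin{equation}\label{q1}
\|q-q_1\|^2\lesssim\nu k,\qquad \Re\ip{\na\omega}{\na q}\le\Re\ip{\na\omega}{\na q_1}+o(k^2).
\end{equation}

Suppose that $k\to\infty$. Then $\|q\|\to0$, so $N\gtrsim1$ and $H(W)\ge-o(1)$. By \eqref{equi}, $\|d\|\approx k$ and $\|\na p\|/\|d\|\to1$. By \eqref{DJ},
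\begin{align*}
-\Re\cE(DW,W)&=(1+\beta)\Re\ip d{d+ikMUp}+\Re\ip\omega{\omega-M(Up)'}\\
&\ge(1-M-o(1))\|d\|^2-Ck .
\end{align*}
By \eqref{q1}, $\Re\ip{\na\omega}{\na q}\le o(k^2)$. These bounds contradict \eqref{Hid}.

Suppose that $k$ is fixed. By \eqref{apriori}, we may assume that $u$ converges weakly in $H^2$ and $p$ converges weakly in $H^1$. Call the limit $W_\infty$. If $u_\infty=0$, then \eqref{equi} gives $\|W\|_X\to0$. So $u_\infty\ne0$, and the equation for $u$ shows that $\lambda$ is bounded. Hence $BW_\infty=c_\infty W_\infty$, with $c_\infty$ real and $|c_\infty|\ge b$.

Now $q_1\to q_{W_\infty}$ strongly in $H^1$, and $DW\rightharpoonup DW_\infty$ in $L^2$. By \eqref{q1} and Lemma \ref{L-sound},
\[
H(W)\to H(W_\infty)>0,\qquad \limsup\Re H(DW,W)\le\Re H(DW_\infty,W_\infty)<0 .
\]
This contradicts \eqref{Hid} and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
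For $\nu=0$ the result follows from the conservation of $Q$. Let $\nu>0$.

\emph{Short waves.} We use the classical cross term of Matsumura--Nishida \cite{MN}. Note that $\gamma_k\le k$, $\gamma_k\|d\|^2\le\nu\|\na d\|^2$ and $\gamma_k\nu^2\le\nu$. For a small constant $\alpha_1$, the functional $\tilde N=N-\alpha_1\gamma_kk^{-2}\Re\ip dp$ is equivalent to $N$. By \eqref{dN} and \eqref{dp},
\[
\frac d{dt}\tilde N\le-\kappa\gamma_kN+C\|W\|_X^2 .
\]
Let $\tilde\omega=q$ if $\nu k\le1$, and $\tilde\omega=\omega$ otherwise. In both cases
\[
\frac d{dt}\|\tilde\omega\|^2\le-\nu\|\na\omega\|^2+C\gamma_kN+C\|W\|_X^2 .
\]
In the first case this follows from \eqref{pdq} and $\nu\|\na p\|^2\le\gamma_kN$. In the second it follows from $(\pa_t+ikU)\omega+Uu_2-U'd=\nu\Delta\omega$ and $2\|d\|\|\omega\|\le\nu\|\na\omega\|^2+\gamma_kN$.

For a small constant $\alpha_2$, the functional $\Psi=\tilde N+\alpha_2\|\tilde\omega\|^2$ is equivalent to $\|W\|_X^2$ and satisfies $\Psi'\le-(\kappa\gamma_k-C)\Psi$. This proves \eqref{decay} when $\gamma_k\ge K$, for a large fixed $K$.

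\emph{The other waves.} For $\nu\le1/K$, the remaining modes have $\gamma_k=\nu k^2<K$. We use the quantitative Gearhart--Pr\"uss theorem \cite{HS}:

\emph{If a $C_0$ semigroup on a Hilbert space satisfies $\|e^{tA}\|\le e^{C_1t}$, and $\|(\lambda-A)^{-1}\|\le C_2$ for $\Re\lambda\ge0$, then $\|e^{tA}\|\le Ce^{-\kappa t}$, with $C,\kappa>0$ depending only on $C_1,C_2$.}

Take $A=-\cL/(\nu k^2)$ on $(X,Q)$. The first hypothesis follows from \eqref{visc}. The second follows from Proposition \ref{P-res}, where invertibility extends from large $\lambda$ to the closed half-plane by continuity. This proves \eqref{decay}. Summing over $k$ gives the last statement.
\end{proof}

\section{Enhanced dissipation}
We turn Lemma \ref{L-layer} into decay by a cutoff in time and the Plancherel theorem, as in Burq--Zworski \cite{BZ}. Put
\[
\ep=(\nu/k)^{1/4},\qquad \Gamma=k\ep^2=(\nu k)^{1/2},\qquad \vartheta=k\ep=(\nu k^3)^{1/4}.
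\]

\begin{proof}[Proof of Theorem \ref{T2}]
If $\vartheta\ge1$, then \eqref{enh} follows from \eqref{decay}. Let $\vartheta\le1$, so that $\gamma_k=\nu k^2$. Put $V=\Pi W$ and $E=-H(V)\approx\|V\|_X^2$. Let $T=K_1/\Gamma$, where $K_1\ge1$ will be chosen, and let $R=\vartheta^2\|W(0)\|_X^2$.

\emph{Step 1: the energy of the vortical part.} We have $\pa_tV+ikBV=\nu\Pi DW$. Hence
\[
\tfrac12E'=-\nu\Re H(DW,V)=-\nu\Re\ip{\na\omega}{\na q_V}-\nu\Re\cE(DW,V).
\]
By \eqref{DJ}, $|\cE(DW,V)|\lesssim k^2\|W\|_X^2$. Since $\omega-q_V=q_{W-\Pi W}-MU'p$, \eqref{Pi} gives
\begin{equation}\label{oq}
\|\na(\omega-q_V)\|\lesssim k\|W\|_X .
\end{equation}
Thus $E'+\nu\|\na q_V\|^2\le C\nu k^2\|W\|_X^2$. By \eqref{decay} and $\nu k^2T=K_1\vartheta^2$,
\begin{equation}\label{EV}
E(t_2)+\nu\int_{t_1}^{t_2}\|\na q_V\|^2dt\le E(t_1)+CK_1R,\qquad 0\le t_1\le t_2\le T.
\end{equation}
From \eqref{visc} and \eqref{decay} we also have $\nu\int_0^\infty\cD\,dt\lesssim\|W(0)\|_X^2$.

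\emph{Step 2: decay over one interval.} Let $\chi(t)$ be supported in $(0,T)$ and equal to $1$ on $[T/3,2T/3]$, with $0\le\chi\le1$ and $|\dot\chi|\lesssim1/T$. Then $(\frac1{ik}\pa_t+B)(\chi V)=G$, where
\[
G=\frac1{ik}(\dot\chi V+\nu\chi\Pi DW).
\]
We have $q_G=f+h'$, with
\[
h=\frac{\nu\chi}{ik}\omega',\qquad f=\frac1{ik}\big(\dot\chi q_V-\nu\chi k^2\omega-\nu\chi q_{DW-\Pi DW}\big).
\]
By \eqref{Pi} and \eqref{oq},
\begin{align*}
\ep^{-2}(\|G\|+\|f\|)&\lesssim K_1^{-1}E^{1/2}+\vartheta^2\|W\|_X+(k\nu\cD)^{1/2},\\
\ep^{-3}\|h\|&\lesssim\ep\|\na q_V\|+\vartheta\|W\|_X .
\end{align*}
For each $c\in\mathbb R$, apply Lemma \ref{L-layer} to $\int e^{ikct}\chi V\,dt$, which lies in the range of $\Pi$. Square the result and integrate in $c$. The Plancherel theorem gives
\[
\int\chi^2E\,dt\lesssim\int_0^T\big(\ep^2\|\na q_V\|^2+K_1^{-2}E+\vartheta^2\|W\|_X^2+k\nu\cD\big)dt\lesssim\frac{E(0)+K_1R}\Gamma .
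\]
In the last step we used Step 1, $\ep^2=\nu/\Gamma$ and $k=\vartheta^2/\Gamma$. By \eqref{EV}, the left side is at least $\frac{K_1}{3\Gamma}(E(T)-CK_1R)$. Fixing $K_1$ large, we obtain
\[
E(T)\le\tfrac12E(0)+C\vartheta^2\|W(0)\|_X^2 .
\]

\emph{Step 3: iteration.} Apply this on each interval $[jT,(j+1)T]$, and use \eqref{decay}:
\[
E(nT)\le2^{-n}E(0)+C\vartheta^2\sum_{j=0}^{n-1}2^{j-n}e^{-2\kappa\gamma_kjT}\|W(0)\|_X^2 .
\]
Since $\gamma_kT\le K_1$, we may decrease $\kappa$ so that $e^{2\kappa\gamma_kT}\le\frac32$. The sum is then $O(e^{-2\kappa\gamma_knT})\|W(0)\|_X^2$. Using \eqref{EV} for intermediate times, we get \eqref{enh}.

For the last statement, use \eqref{enh} when $k\le\nu^{-1/4}$, where $\vartheta\le\nu^{1/16}$. When $k>\nu^{-1/4}$, we have $\gamma_k\ge\nu^{1/2}$, and \eqref{decay} suffices.
\end{proof}

We now check that the rates are optimal. Fix $k$, and let the constants depend on it. For smooth $W_0$ and real $c$, Duhamel's formula and \eqref{decay} give
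\begin{equation}\label{duh}
\|e^{-t\cL}W_0-e^{-ikct}W_0\|_X\lesssim t\big(\|(B-c)W_0\|_X+\nu\|DW_0\|_X\big).
\end{equation}
The lowest eigenvalue of the periodic form $\int w^{-2}(k^{-2}|p'|^2+|p|^2)$ is at least $M^2$ at $c=a-1$, and it tends to $0$ as $c\to\infty$. So $B$ has an eigenvalue $c\ge a-1$. For its eigenfunction, the right side of \eqref{duh} is $O(\nu t)$. No significant decay can occur before times of order $\nu^{-1}$.

Next take $W_0=(0,\psi',-ik\psi)$, with $\psi=\ep^{3/2}\zeta(y/\ep)$ and $0\ne\zeta\in C_c^\infty$. Then $\|W_0\|_X\approx1$, $\|(B-1)W_0\|_X\lesssim\ep^2$ and $\|DW_0\|_X\lesssim\ep^{-2}$. In particular $\|W_0-\Pi W_0\|_X\lesssim\ep^2$. With $c=1$, the right side of \eqref{duh} is $O(\nu^{1/2}t)$. So the vortical part persists for times of order $\nu^{-1/2}$.

\section{Instability above the critical Mach number}
Let $M>\frac12$, that is, $a<2$. We first find an inviscid growing mode.

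\begin{proposition}\label{P-inst}
For every sufficiently large $k$, the operator $B$ has an eigenvalue with $\Im c>0$.
\end{proposition}

It suffices to solve \eqref{ode} on $[0,\pi]$ with $\eta(0)=\eta(\pi)=0$, because $p$ then extends as an even periodic function. Fix $c_0\in(|a-1|,1)$. For $c=c_0$, the function $w$ increases on $[0,\pi]$ from $c_0-1\in(-a,0)$ to $c_0+1>a$. Let $y_t$ be the point where $w=a$, and fix $y_*$ with $0<w(y_*)<a$. We work in the square
\[
\mathcal B=\{|\Re c-c_0|\le\tau,\ |\Im c|\le\tau\},
\]
where $\tau$ is small and independent of $k$. For $c\in\mathcal B$ we may assume that:
\begin{itemize}
\item $\Re g^{-1}\ge\frac12$ on $[0,y_*]$;
\item $\Re w\gtrsim1$ and $\Re w^{-2}\gtrsim1$ on $[y_*,\pi]$;
\item $\Re w^{-2}-M^2\gtrsim1$ in a fixed neighborhood of $y_*$.
\end{itemize}
Put $\mathcal B_+=\mathcal B\cap\{\Im c\ge0\}$ and $\mathcal M=\{m\in\mathbb C:\Re m\ge0,\ |m|\le1\}$. The first lemma replaces the critical layer by a boundary condition at $y_*$.

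\begin{lemma}\label{L-out}
For large $k$ there is a continuous function $m:\mathcal B_+\to\mathcal M$, analytic in the interior, with $\Im m(c)>0$ for real $c$. For $\Im c>0$, system \eqref{ode} has a non-zero solution on $[0,y_*]$ with $\eta(0)=0$ and $\eta(y_*)=m(c)p(y_*)$.
\end{lemma}
\begin{proof}
Equation \eqref{ray} corresponds to the form
\[
\mathfrak a_c(\psi,\varphi)=\int_0^{y_*}g^{-1}\psi'\bar\varphi'+\Big(k^2+\mathcal V_c+\frac Uw\Big)\psi\bar\varphi .
\]
Near $\arccos c_0$, write $1/w=-(\log w)'/U'$ and integrate by parts with a cutoff. The map $c\mapsto\log w\in L^2$ is continuous on $\mathcal B_+$. So $\mathfrak a_c$ extends continuously to $\mathcal B_+$ as a form on $H^1$. Since $\|\psi\|_{L^\infty}\lesssim k^{-1/2}\|\na\psi\|$, the singular term is $O(k^{-1/2})\|\na\psi\|\|\na\varphi\|$. Thus $\mathfrak a_c$ is coercive for large $k$.

By the Lax--Milgram theorem, there is a unique weak solution $\psi$ with $\psi(0)=0$ and $\psi(y_*)=1$. It is continuous in $c$, and analytic in the interior of $\mathcal B_+$. The trace inequality and comparison with $(1-k(y_*-y))_+$ give $\|\na\psi\|^2\approx k$. Hence
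\[
n(c)=\psi'(y_*)/g(y_*)=\mathfrak a_c(\psi,\psi)\qquad\text{satisfies}\qquad\Re n\approx|n|\approx k .
\]
For real $c$, put $y_c=\arccos c$. The Plemelj formula gives
\[
\Im n(c)=-\frac{\pi c}{\sin y_c}|\psi(y_c)|^2 .
\]
If $\psi(y_c)=0$, then $\psi/w\in L^2$ and $\psi\in H^2$. Lemma \ref{L-uniq} would give $\psi=0$ on $[0,y_c]$, and then on $[y_c,y_*]$, which is false. So $\Im n(c)<0$.

For $\Im c>0$, the functions $\eta=M\psi/w$ and $p=M(U'\psi+w\psi')/g$ solve \eqref{ode}. Accordingly we define $m$ by
\[
1/m(c)=\big(w^2n+wU'/g\big)(y_*).
\]
If $\tau$ is small and $k$ is large, then $\Re(1/m)\ge1$, so $m\in\mathcal M$. For real $c$ we have $\Im(1/m)<0$.
\end{proof}

Let $(p,\eta)(y;c)$ solve \eqref{ode} on $[y_*,\pi]$, with $(p,\eta)(\pi)=(1,0)$. For $m\in\mathcal M$, define the analytic function
\[
\mathcal F_m(c)=\eta(y_*;c)-m\,p(y_*;c),\qquad c\in\mathcal B .
\]

\begin{lemma}\label{L-in}
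If $\mathcal F_m(c)=0$ and $\Im m>0$, then $\Im c>0$. For large $k$ there is a rectangle $\mathcal R=\{c\in\mathcal B:c_1\le\Re c\le c_2\}$ that contains a zero of $\mathcal F_0$, and on whose boundary no $\mathcal F_m$ with $m\in\mathcal M$ vanishes.
\end{lemma}
\begin{proof}
Let $\mathfrak t_c(p,\varphi)=\int_{y_*}^\pi w^{-2}(k^{-2}p'\bar\varphi'+p\bar\varphi)$. At a zero of $\mathcal F_m$, normalize $\|p\|=1$. Then
\begin{equation}\label{weak}
\mathfrak t_c(p,\varphi)+m\,p(y_*)\bar\varphi(y_*)=M^2\ip p\varphi\qquad\text{for all }\varphi\in H^1(y_*,\pi).
\end{equation}
Take $\varphi=p$. The real part gives $\|p'\|\lesssim k$, and the imaginary part gives
\begin{equation}\label{imag}
\Im c\int_{y_*}^\pi\frac{2\Re w}{|w|^4}(k^{-2}|p'|^2+|p|^2)=\Im m\,|p(y_*)|^2 .
\end{equation}
Here $p(y_*)\ne0$, since otherwise $\eta(y_*)=0$ as well. This proves the first statement.

Next take $\varphi=\zeta^2p$, where $\zeta$ is a real cutoff supported in the neighborhood of $y_*$ fixed above. Since $\Re m\ge0$, we get $k^{-1}\|\zeta p'\|+\|\zeta p\|\lesssim k^{-1}\|\zeta'p\|$. Iterating with nested cutoffs gives $|p(y_*)|\lesssim k^{-3}$. By \eqref{imag}, $|\Im c|\lesssim k^{-6}$. So there are no zeros on the horizontal sides of $\mathcal B$.

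For real $c$, let $\mu_0(c)\le\mu_1(c)\le\cdots$ be the eigenvalues of the form $\mathfrak t_c$ on $H^1(y_*,\pi)$. At a zero of $\mathcal F_m$, equation \eqref{weak} and the bounds above give
\[
|\mathfrak t_{\Re c}(p,\varphi)-M^2\ip p\varphi|\lesssim k^{-2}\mathfrak t_{\Re c}(\varphi,\varphi)^{1/2}.
\]
Expanding $p$ in eigenfunctions, we find
\begin{equation}\label{near}
|\mu_j(\Re c)-M^2|\le Ck^{-2}\qquad\text{for some }j .
\end{equation}
Since $0<w\le2$, the min--max principle gives $\mu_j\gtrsim j^2/k^2$ and
\begin{equation}\label{mono}
\mu_j(c')\le e^{-(c'-c)}\mu_j(c)\qquad\text{for }c'>c .
\end{equation}
So only $O(k)$ indices can occur in \eqref{near}, each on a set of values of $\Re c$ of length $O(k^{-2})$. For large $k$ we can therefore choose $c_1\in(c_0-\tau,c_0-\tau/2)$ and $c_2\in(c_0+\tau/2,c_0+\tau)$ at which \eqref{near} fails. Then no $\mathcal F_m$ vanishes on $\pa\mathcal R$.

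Finally, a bump of width $k^{-1/2}$ centered at $y_t$ is an approximate eigenfunction of $\mathfrak t_{c_0}$, with eigenvalue $M^2$ and relative error $O(k^{-1/2})$. Hence $|\mu_j(c_0)-M^2|\lesssim k^{-1/2}$ for some $j$. By \eqref{mono} and continuity, $\mu_j(c)=M^2$ for some $c\in(c_1,c_2)$. This $c$ is a zero of $\mathcal F_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-inst}]
Deform $m$ from $0$ to $i$. By Lemma \ref{L-in} and the argument principle, $\mathcal F_i$ has a zero in $\mathcal R$. This zero lies in the interior of $\mathcal R_+=\mathcal R\cap\mathcal B_+$.

Now consider $m_s(c)=(1-s)i+s\,m(c)\in\mathcal M$, for $0\le s\le1$. For real $c$ we have $\Im m_s(c)>0$. By Lemma \ref{L-in}, the functions $c\mapsto\mathcal F_{m_s(c)}(c)$ have no zeros on $\pa\mathcal R_+$. So $\mathcal F_{m(c)}(c)$ vanishes at an interior point of $\mathcal R_+$. At this point, a multiple of the solution from Lemma \ref{L-out} matches $(p,\eta)(\cdot\,;c)$ at $y_*$. This gives the required solution on $[0,\pi]$.
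\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix a large $k$, and let the constants depend on it. Proposition \ref{P-inst} gives a smooth $W_*\ne0$ with $(\lambda_*+ikB)W_*=0$ and $\Re\lambda_*>0$.

The eigenvalues of $B$ in $\Im c>0$ are the zeros of an analytic function, obtained from the monodromy matrix of \eqref{ode}. They satisfy $\Im c\le1/k$, because $\|B-B_0\|\le1/k$. Hence they are isolated. Choose a closed disc $\mathcal O$ centered at $\lambda_*$ that contains no other eigenvalue of $-ikB$, and on which $\Re\lambda\ge\sigma_k:=\frac12\Re\lambda_*$.

The computation behind \eqref{dN} and the equation for $q$ give, for $\Re\lambda\ge0$,
\[
\Re\lambda\,\|W\|_X\lesssim\|(\lambda+\cL)W\|_X+\|W\|+\nu\|W\|_X .
\]
So for small $\nu$ and $\Re\lambda\ge\sigma_k$,
\begin{equation}\label{fred}
\|W\|_X\lesssim\|(\lambda+\cL)W\|_X+\|W\| .
\end{equation}
Thus $\lambda+\cL$ is semi-Fredholm in this half-plane. Its index is zero, since it is invertible for large $\lambda$.

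For $\lambda\in\pa\mathcal O$ and small $\nu$, the last term in \eqref{fred} can be dropped. Otherwise, compactness would produce an eigenfunction of $-ikB$ with eigenvalue on $\pa\mathcal O$.

Suppose that $-\cL$ has no eigenvalue in $\mathcal O$. Then $(\lambda+\cL)^{-1}$ is analytic there, and the maximum principle gives
\[
\|W_*\|_X\le C\|(\lambda_*+\cL)W_*\|_X=C\nu\|DW_*\|_X,
\]
with $C$ independent of $\nu$. This is impossible for small $\nu$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADM0} P. Antonelli, M. Dolce, P. Marcati, \emph{Linear stability analysis for 2D shear flows near Couette in the isentropic compressible Euler equations}, arXiv:2003.01694.
\bibitem{ADM} P. Antonelli, M. Dolce, P. Marcati, \emph{Linear stability analysis of the homogeneous Couette flow in a 2D isentropic compressible fluid}, Ann. PDE 7 (2021); arXiv:2101.01696.
\bibitem{Bal} N. J. Balmforth, \emph{Shear instability in shallow water}, J. Fluid Mech. 387 (1999).
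\bibitem{BW} M. Beck, C. E. Wayne, \emph{Metastability and rapid convergence to quasi-stationary bar states for the two-dimensional Navier--Stokes equations}, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013).
\bibitem{BBM} I. Bena, F. Baras, M. Malek Mansour, \emph{Hydrodynamic fluctuations in the Kolmogorov flow: nonlinear regime}, arXiv:cond-mat/0109084.
\bibitem{BZ} N. Burq, M. Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. 17 (2004).
\bibitem{DTK} M. Deka, G. Tomar, V. Kumaran, \emph{Stability of a high Mach number flow in a channel}, arXiv:2208.01264.
\bibitem{HS} B. Helffer, J. Sj\"ostrand, \emph{From resolvent bounds to semigroup bounds}, arXiv:1001.4171.
\bibitem{HMRW} D. D. Holm, J. E. Marsden, T. Ratiu, A. Weinstein, \emph{Nonlinear stability of fluid and plasma equilibria}, Phys. Rep. 123 (1985).
\bibitem{Howard} L. N. Howard, \emph{Note on a paper of John W. Miles}, J. Fluid Mech. 10 (1961).
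\bibitem{HLX} F. Huang, R. Li, L. Xu, \emph{Nonlinear stability threshold for compressible Couette flow}, preprint (2024).
\bibitem{IMM} S. Ibrahim, Y. Maekawa, N. Masmoudi, \emph{On pseudospectral bound for non-selfadjoint operators and its application to stability of Kolmogorov flows}, Ann. PDE 5 (2019).
\bibitem{Langer} H. Langer, \emph{Spectral functions of definitizable operators in Krein spaces}, Lecture Notes in Math. 948, Springer, 1982.
\bibitem{LZ} H. Li, W. Zhao, \emph{Metastability for the dissipative quasi-geostrophic equation and the non-local enhancement}, arXiv preprint (2021).
\bibitem{LWZ} T. Li, D. Wei, Z. Zhang, \emph{Pseudospectral bound and transition threshold for the 3D Kolmogorov flow}, Comm. Pure Appl. Math. 73 (2020).
\bibitem{LZZ} Z. Li, J. Zhang, L. Zhao, \emph{Linear stability and inviscid damping of monotone shear flows for 2D compressible Euler equations}, arXiv:2608.27018.
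\bibitem{LX} Z. Lin, M. Xu, \emph{Metastability of Kolmogorov flows and inviscid damping of shear flows}, Arch. Ration. Mech. Anal. 231 (2019).
\bibitem{MZ} A. Manela, J. Zhang, \emph{The effect of compressibility on the stability of wall-bounded Kolmogorov flow}, J. Fluid Mech. 694 (2012).
\bibitem{MN} A. Matsumura, T. Nishida, \emph{The initial value problem for the equations of motion of viscous and heat-conductive gases}, J. Math. Kyoto Univ. 20 (1980).
\bibitem{MS} L. D. Meshalkin, Ya. G. Sinai, \emph{Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid}, J. Appl. Math. Mech. 25 (1961).
\bibitem{Miles} J. W. Miles, \emph{On the generation of surface waves by shear flows}, J. Fluid Mech. 3 (1957).
\bibitem{RG} X. Riedinger, A. D. Gilbert, \emph{Critical layer and radiative instabilities in shallow-water shear flows}, J. Fluid Mech. 751 (2014).
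\bibitem{Ripa} P. Ripa, \emph{General stability conditions for zonal flows in a one-layer model on the $\beta$-plane or the sphere}, J. Fluid Mech. 126 (1983).
\bibitem{WWWZ} C. Wang, Y. Wang, W. Wu, Z. Zhang, \emph{Long-wave spectral instability of shear layers for the compressible Euler equations}, arXiv:2608.15730.
\bibitem{WZ} D. Wei, Z. Zhang, \emph{Enhanced dissipation for the Kolmogorov flow via the hypocoercivity method}, Sci. China Math. 62 (2019).
\bibitem{WZZ} D. Wei, Z. Zhang, W. Zhao, \emph{Linear inviscid damping and enhanced dissipation for the Kolmogorov flow}, Adv. Math. 362 (2020).
\end{thebibliography}

\end{document}
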